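\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{rem*}{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
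\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Top}{\mathsf{T}}

\title[The dual complex of $\M_{g,n}(\P^r,d)$]{The dual complex of $\M_{g,n}(\P^r,d)$ in every genus via unipotent group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the dual boundary complex of the space of maps $\M_{g,n}(\P^r,d)$ is contractible for all $g,n\geq 0$ and $r,d\geq 1$, unless the space is empty or proper. When the space is singular, this holds both for its non-archimedean link at infinity and for the canonical resolution of each irreducible component. The first statement extends to flag varieties of Picard rank one, and the second to all flag varieties. The compactly supported cohomology vanishes in weights zero and one. We identify weight two with the weight zero cohomology of a Hurwitz space, and prove that it is nonzero for $g\geq1$, $d\geq2$ and $n\geq g(11g+d)$.
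\end{abstract}

\maketitle

\section*{Introduction}

This paper concerns the topology at infinity of the moduli stack $\M_{g,n}(X,\beta)$ of maps of class $\beta\neq0$ from smooth $n$-pointed curves of genus $g$ to a complex projective variety $X$. For $X=\P^r$ and $g\leq 1$, Kannan and Song \cite{KS} determined the dual complex of a modular normal crossings compactification and proved that it is contractible. They proposed genus two, and Grassmannian targets, as the next cases to study. We prove contractibility in every genus and degree.

Let $X=G/P$ be a flag variety, with $G$ semisimple, and let $U$ be the unipotent radical of a Borel subgroup $B\subset P$. The closures of the one-dimensional $U$-orbits are the \emph{Schubert lines}, and their classes form a basis of $H_2(X;\mathbb Z)$. Call $(g,n,\beta)$ \emph{exceptional} if $g=0$, $n\leq 1$ and $\beta$ is the class of a Schubert line.

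\begin{mainthm}\label{thm:A}
Let $X$ be a flag variety, and suppose $(g,n,\beta)$ is not exceptional. Let $\cY$ be a smooth connected Deligne--Mumford stack with a $U$-action and an equivariant morphism to $\M_{g,n}(X,\beta)$. Then the dual complex of any normal crossings compactification of $\cY$ is contractible. In particular, this holds for the smooth locus and for the canonical resolution of every irreducible component of $\M_{g,n}(X,\beta)$.
\end{mainthm}

For instance, $\cY$ can be $\M_{g,n}(\P^r,d)$ with $d>\max(g,2g-2)$, or $\M_{0,n}(X,\beta)$ for any flag variety, which is connected by \cite{KP}. It can also be a Severi variety of irreducible nodal plane curves of positive genus.

In low degree $\M_{g,n}(\P^r,d)$ can be reducible and arbitrarily singular \cite{Vak}, and then it has no normal crossings compactification. The substitute for the dual complex is the \emph{link at infinity}, which is the space of valuations with no center on the moduli space (Definition \ref{def:link}). For a smooth stack, the link is homotopy equivalent to the dual complex. With this definition no hypothesis on the degree is needed.

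\begin{mainthm}\label{thm:B}
Let $X$ be a flag variety and let $\beta$ be a positive multiple of the class of a Schubert line, as is automatic when $X$ has Picard rank one. If $\M_{g,n}(X,\beta)$ is nonempty and $(g,n,\beta)$ is not exceptional, then the link at infinity of $\M_{g,n}(X,\beta)$ is contractible.
\end{mainthm}

If $\cY$ is smooth of dimension $m$ with dual complex $\Delta$, then by \cite[Theorem 5.8]{CGP}
\[
\widetilde H^{k-1}(\Delta;\Q)\cong W_0H^k_c(\cY;\Q)\cong \big(\Gr^W_{2m}H^{2m-k}(\cY;\Q)\big)^\vee .
\]
So contractibility says in particular that weight zero is absent from $H^*_c$, and one can ask which weight is the first to appear. For $2g-2+n>0$, let
\[
\cH_{g,n,d}=[\M_{g,n}(\P^1,d)/\mathrm{PGL}_2]
\]
be the Hurwitz stack of $n$-pointed curves with a basepoint-free pencil of degree $d$.

\begin{mainthm}\label{thm:C}
Let $X$ be a flag variety, and suppose $(g,n,\beta)$ is not exceptional. Then $W_1H^*_c(\M_{g,n}(X,\beta);\Q)=0$. If $2g-2+n>0$, then
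\[
W_2H^k_c(\M_{g,n}(X,\beta);\Q)\cong
\begin{cases}
\big(W_0H^{k-3}_c(\cH_{g,n,d};\Q)\big)(-1)&\text{if $\beta=d[\ell]$, $\ell$ a Schubert line,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{mainthm}

\begin{mainthm}\label{thm:D}
Let $g\geq1$, $d\geq 2$ and $n\geq g(11g+d)$, and put $m=\dim\cH_{g,n,d}=2g+2d-5+n$. Then $W_0H^m_c(\cH_{g,n,d};\Q)\neq0$. Hence, for every $r\geq1$, the lowest weight in $H^*_c(\M_{g,n}(\P^r,d);\Q)$ is exactly two.
\end{mainthm}

\begin{rem*}
In the exceptional cases every stable map has smooth domain, so the moduli space is proper and its dual complex is empty. Thus \cite[Theorem B]{KS} should be read with $(g,n,d)=(0,0,1),(0,1,1)$ omitted. Theorem \ref{thm:A} fails for some non-homogeneous targets of Picard rank one (Example \ref{ex:K3}), and Theorem \ref{thm:B} fails for some classes on $\P^1\times\P^1$ (Example \ref{ex:quadric}). Theorem \ref{thm:D} needs a lower bound on $n$, since $W_0H_c^*(\cH_{g,n,2})=0$ for $g\geq 2$ and $n\leq1$ \cite[Proposition B]{BCK}. We do not claim that our bound on $n$ is optimal.
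\end{rem*}

\subsection*{Contractibility from group actions}
Our proofs do not describe any compactification. The Berkovich analytification of a smooth connected stack over the trivially valued field $\C$ is contractible, so it is enough to deform it into its link at infinity. We do this by acting with a generic element of $U$ whose size increases. Once the size exceeds one, any center of the resulting valuation must be a $U$-fixed point (Theorem \ref{thm:criterion}), and the mapping spaces have no such points. For Theorem \ref{thm:B} we must also show that the analytification of the singular mapping space is contractible. We deform it into the locus of covers of a line, which is smooth.

For Theorem \ref{thm:D} we construct holomorphic forms of top degree from the period map and a theta series. We detect their weight by taking residues along rational nodal curves.

\subsection*{Related work}
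The closest earlier result is \cite[Theorem B]{KS}, which is the case $X=\P^r$, $g\leq1$ of Theorem \ref{thm:B}. In genus zero the cohomology of spaces of maps to $\P^r$ is known from Farb--Wolfson \cite{FW}. Weight-graded Euler characteristics are calculated in \cite{KS2}. Song \cite{Song} studies the opposite end of the weight filtration on $\M_{1,n}(\P^r,d)$, namely the pure part and the piece adjacent to it. For $d=2$ and $g\geq2$, the groups $W_0H^*_c(\cH_{g,n,d})$ are the subject of Brandt--Chan--Kannan \cite{BCK}, who record Tommasi's result that they are nonzero for $n=2$.

Homotopies obtained from an increasing family of affinoid subgroups are due to Berkovich \cite[Chapters 5--6]{Ber}. Thuillier \cite{Thu} used them for tori to compare links with dual complexes. That $\A^1\times Y$ has contractible dual complex follows from Payne \cite{Pay}, and was applied to character varieties by Simpson \cite[\S2]{Sim} and Su \cite{Su}. Theorem \ref{thm:criterion} is a version of this fact which needs no product structure. Degenerating maps by a torus action is also the method of Kim--Pandharipande \cite{KP}. The forms in Section \ref{sec:hurwitz} are modelled on the Eisenstein classes in genus one. Inclusion--exclusion over basepoints is a standard technique; see \cite{Ban}.

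\subsection*{Further questions}
\begin{itemize}
\item \emph{Cells}: We determine homotopy types only. A description of the dual complex by decorated graphs, as in \cite[Theorem A]{KS}, is not given here, even for the genus two compactification of \cite{BC}.
\item \emph{Target}: Proposition \ref{prop:levi} reduces the study of the link to full flag varieties. Which homotopy types occur?
\item \emph{Markings}: For given $g$ and $d$, what is the least $n$ for which weight two is present?
\end{itemize}

\section{Non-archimedean preliminaries}\label{sec:prelim}

This section recalls the link at infinity and sets up the homotopies that we use. Schemes are separated and of finite type over $\C$. Throughout the paper, a stack is a separated Deligne--Mumford stack of finite type over $\C$ whose coarse space is a scheme. We write $Y$ for the coarse space of $\cY$. Irreducible components carry the reduced structure, and connected spaces are nonempty.

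\subsection{The link at infinity}
A \emph{valued field} will be an extension $K$ of $\C$ with a non-archimedean absolute value that is trivial on $\C$. Its valuation ring is denoted $K^\circ$. A point of the Berkovich space $Y^\an$ is a point $y\in Y$ together with such an absolute value on its residue field $\C(y)$. Every $K$-point of $Y$ determines a point of $Y^\an$.

\begin{defn}\label{def:link}
Let $Y^\beth\subset Y^\an$ be the set of points represented by a $K$-point that extends to $\operatorname{Spec}K^\circ\to Y$. This condition does not depend on the representative. The image of the closed point of $\operatorname{Spec}K^\circ$ is the \emph{center}. The \emph{link at infinity} of $Y$, or of a stack with coarse space $Y$, is $Y^\infty=Y^\an\smallsetminus Y^\beth$.
\end{defn}

\begin{thm}[Thuillier {\cite[\S3]{Thu}}, Abramovich--Caporaso--Payne {\cite[\S6]{ACP}}]\label{thm:skeleton}
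Let $\cY$ be a smooth connected stack with a normal crossings compactification $\overline{\cY}$, and let $\Delta$ be the dual complex of the boundary. Then $Y^\an$ is contractible and $Y^\infty$ is homotopy equivalent to $\Delta$.
\end{thm}

More precisely, these authors construct a strong deformation retraction of $\overline Y{}^\an$ onto a compactification of the cone $\Sigma$ over $\Delta$. The retraction $\mathbf p$ records the valuations of local equations for the boundary branches, and the homotopy preserves the fibers of $\mathbf p$. The statement above follows because $Y^\an=\mathbf p^{-1}(\Sigma)$ and $Y^\infty=\mathbf p^{-1}(\Sigma\smallsetminus 0)$.

\subsection{Gauss homotopies}
Give the coordinates $u_1,\dots,u_N$ of $\A^N$ positive integer degrees. Unless we say otherwise, all the degrees are one. For $v=(y,|\cdot|)\in Y^\an$ and $t\geq 0$, the Gauss seminorm
\begin{equation}\label{eq:gauss}
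\Big|\sum_I c_Iu^I\Big|_t=\max_I\,|c_I|\,t^{\deg u^I},\qquad c_I\in \C(y),
\end{equation}
defines a point $\sigma_t(v)\in(\A^N\times Y)^\an$. Here $0^0=1$. Applying the formula to regular functions on affine charts shows that $\sigma_t(v)$ is continuous in $(t,v)$. The point $\sigma_0(v)$ lies over $(0,y)$. For $t>0$, the point $\sigma_t(v)$ lies over the generic point of the fiber $\A^N_{\C(y)}$.

\begin{lem}\label{lem:gauss}
Let $A\subset\A^N$ be a Zariski open neighborhood of $0$, and let $\phi\colon A\times Y\to Z$ be a morphism. Then the maps $\phi_t=\phi^\an\circ\sigma_t\colon Y^\an\to Z^\an$ form a homotopy starting at $\phi(0,-)^\an$. If $A=\A^1$, then $\phi(0,-)^\an$ and $\phi(1,-)^\an$ are homotopic.
\end{lem}

\begin{proof}
The first claim holds because $\sigma_t(v)\in(A\times Y)^\an$ for all $t$. For the second, $\sigma_1$ is unchanged by the substitution $u\mapsto 1-u$, so both maps are homotopic to $\phi_1$.
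\end{proof}

We will combine this with an elementary observation.
\begin{itemize}
\item[$(*)$] Suppose a homotopy of a space $Z$ starts at the identity, preserves a subspace $Z'$, and ends at a map into $Z'$. Then that map is a homotopy inverse of the inclusion $Z'\subset Z$.
\end{itemize}

\section{Unipotent actions on mapping spaces}\label{sec:unipotent}

We prove two general facts about unipotent actions, and then compute stabilizers of maps. In the first two subsections $U$ is any unipotent group.

\subsection{Actions without fixed points}

\begin{thm}\label{thm:criterion}
If $U$ acts on a scheme $Y$ with no fixed points, then the inclusion $Y^\infty\subset Y^\an$ is a homotopy equivalence.
\end{thm}

\begin{proof}
Identify $U$ with $\A^N$ by exponential coordinates, using a basis of $\operatorname{Lie}U$ adapted to the lower central series. By the Baker--Campbell--Hausdorff formula, each right-invariant vector field $\xi$ satisfies $\xi(u_j)\in\C[u_1,\dots,u_{j-1}]$. These vector fields form a finite-dimensional space. We can therefore choose the degrees of the $u_j$ inductively so that $\deg \xi(u_j)<\deg u_j$ for all $\xi$ and $j$. Then every $\xi$ lowers the degree of every monomial by at least one.

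Let $\phi\colon U\times Y\to Y$ be the action, so that $\phi_0$ is the identity of $Y^\an$. Fix $v=(y,|\cdot|)$ and $t>0$. Let $K=\C(y)(u_1,\dots,u_N)$ with the absolute value \eqref{eq:gauss}, and let $u\in U(K)$ be the tautological point. Then $\phi_t(v)$ is represented by $u\cdot y\in Y(K)$.

\emph{Claim 1: if $t\leq1$ and $v\in Y^\infty$, then $\phi_t(v)\in Y^\infty$.} Indeed, $u\in U(K^\circ)$ in this case. If $u\cdot y$ were in $Y(K^\circ)$, then $y=u^{-1}\cdot(u\cdot y)$ would be too.

\emph{Claim 2: if $t>1$, then $\phi_t(v)\in Y^\infty$ for every $v$.} Regard $\xi$ as a $\C(y)$-linear derivation of $K$. Since it lowers degrees,
\begin{equation}\label{eq:contract}
|\xi h|_t\leq t^{-1}|h|_t
\end{equation}
for polynomials $h$. Logarithmic derivatives are additive, so \eqref{eq:contract} holds for all $h\in K$. Suppose that $\phi_t(v)$ has a center $c\in Y$. Then $\phi^*$ gives a local homomorphism $\mathcal O_{Y,c}\to K^\circ$. Let $\xi_Y$ be the derivation of $\mathcal O_Y$ induced by $\xi$. It satisfies $\phi^*\circ\xi_Y=\xi\circ\phi^*$. For $h\in\mathcal O_{Y,c}$ we obtain
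\[
|\phi^*(\xi_Yh)|_t\leq t^{-1}|\phi^*h|_t<1,
\]
and so $\xi_Yh\in\mathfrak m_c$. Thus $c$ lies in the common zero locus of all the $\xi_Y$. This locus is closed, so it contains a $\C$-point. The stabilizer of that point has Lie algebra $\operatorname{Lie}U$, and hence equals $U$. This contradicts the hypothesis.

By the two claims, $(*)$ applies to the homotopy $(\phi_t)_{0\leq t\leq 2}$.
\end{proof}

\begin{lem}\label{lem:weights}
If every orbit of $U$ on a scheme $Y$ has dimension at least $s$, then $W_{2s-1}H^*_c(Y;\Q)=0$.
\end{lem}

\begin{proof}
We may assume that $Y$ is reduced and nonempty. By Rosenlicht's theorem \cite{Ros} and generic smoothness, some nonempty irreducible invariant open $Y'\subset Y$ has a smooth geometric quotient $q\colon Y'\to Z$. Orbits of unipotent groups are affine spaces, so the fibers of $q$ are copies of $\A^e$ with $e\geq s$. The trace map then gives $H^k_c(Y')\cong H_c^{k-2e}(Z)(-e)$, whose weights are at least $2s$. Conclude by the excision sequence and noetherian induction.
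\end{proof}

\subsection{Stabilizers of maps}
Suppose $U$ acts on a projective variety $X$. It acts on $\M_{g,n}(X,\beta)$ by composition. An action on a stack descends to its coarse space, because forming the coarse space commutes with flat base change. We write $M$ for the coarse space of $\M_{g,n}(X,\beta)$, and $U_f$ for the stabilizer of the point of $M$ given by a map $f\colon(C,z_1,\dots,z_n)\to X$.

\begin{lem}\label{lem:stab}
Either $U_f$ fixes $f(C)$ pointwise, or $g=0$, $n\leq 1$ and $f$ is birational onto its image.
\end{lem}

\begin{proof}
The group $U_f$ preserves the curve $f(C)$. It is unipotent, so it is the union of its one-parameter subgroups. Suppose that some $\mathbb G_a\subset U_f$ acts nontrivially on $f(C)$. The normalization of $f(C)$ is then $\P^1$, with $\mathbb G_a$ acting by translations. Let $\tilde f\colon C\to\P^1$ be the lift of $f$.

Every translate of $\tilde f$ is isomorphic to $\tilde f$ as a pointed map. So the finite set consisting of the branch points and the points $\tilde f(z_i)$ is translation invariant, and must be contained in $\{\infty\}$. Since $\A^1$ is simply connected, $\tilde f$ is an isomorphism. It follows that $g=0$ and $n\leq1$.
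\end{proof}

\subsection{Flag varieties}
We return to $X=G/P$ and $U\subset B$ as in the introduction. The $U$-orbits on $X$ are the Schubert cells. There are finitely many, and exactly one of them is a point.

\begin{prop}\label{prop:orbits}\leavevmode
\begin{enumerate}[(1)]
\item If $(g,n,\beta)$ is not exceptional, then $U$ has no fixed points on $M$.
\item If $2g+n\geq 2$ and $f(C)$ is not a Schubert line, then the orbit of $[f]\in M$ has dimension at least two.
\end{enumerate}
\end{prop}

\begin{proof}
If $U_f=U$, then $f(C)$ is an invariant irreducible curve, and hence a Schubert line. The action on this line is nontrivial, so Lemma \ref{lem:stab} shows that $(g,n,\beta)$ is exceptional. In (2), some point $x\in f(C)$ lies in a cell of dimension at least two. By Lemma \ref{lem:stab}, $U_f$ is contained in the stabilizer of $x$.
\end{proof}

\section{Topology of dual complexes}\label{sec:topology}

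In this section we prove the two contractibility theorems.

\subsection{Smooth stacks}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The morphism $Y\to M$ is equivariant, so $Y$ has no fixed points by Proposition \ref{prop:orbits}(1). Theorems \ref{thm:skeleton} and \ref{thm:criterion} give
\[
\Delta\simeq Y^\infty\simeq Y^\an\simeq\{\mathrm{pt}\}.
\]
As $U$ is connected, it preserves each irreducible component of $\M_{g,n}(X,\beta)$ and the smooth locus of that component. The action lifts to the canonical resolution, since that resolution is functorial for smooth morphisms \cite[Chapter 3]{Kol}.
\end{proof}

\begin{rem}
By Lemma \ref{lem:stab}, the same proof works when $2g+n\geq2$ and $X$ is any projective variety on which a unipotent group acts with finitely many fixed points. All Schubert varieties are examples.
\end{rem}

\subsection{Singular mapping spaces}
Fix a maximal torus $\mathbb T\subset B$. Let $B^-$ be the opposite Borel subgroup, and let $x_0=P/P\in X$. The Schubert lines $\ell_\alpha$ are indexed by the simple roots $\alpha$ that are not roots of the Levi factor of $P$. The $B^-$-orbit of $x_0$ is open. The $B^-$-orbits of codimension one are the $B^-s_\alpha x_0$, and their closures $D_\alpha$ form the basis of $H^2(X;\mathbb Z)$ dual to the $\ell_\alpha$.

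Write the effective class $\beta$ as $\sum d_\alpha[\ell_\alpha]$, and let $I=\{\alpha\mid d_\alpha>0\}$. Let $L\supset\mathbb T$ be the Levi subgroup with simple roots $I$. The orbit $X_I=Lx_0$ is the full flag variety of $L$. Its Schubert lines are the $\ell_\alpha$ with $\alpha\in I$, so $\beta$ can be regarded as a class on $X_I$. Let $M_I\subset M$ be the coarse space of $\M_{g,n}(X_I,\beta)$.

\begin{prop}\label{prop:levi}
The inclusion $M_I^\an\subset M^\an$ is a homotopy equivalence. If $(g,n,\beta)$ is not exceptional, then $M^\infty\simeq M_I^\an$.
\end{prop}

\begin{proof}
Let $Q=LB^-$ be the parabolic subgroup with Levi factor $L$ that contains $B^-$. Its orbit $V=Qx_0$ is open in $X$. Let $M_V\subset M$ be the open locus of maps with image in $V$. We treat the two inclusions $M_I\subset M_V\subset M$ separately.

\emph{Step 1: moving maps into $V$.} The set $V$ is $B^-$-stable and contains $s_\alpha x_0$ for $\alpha\in I$. Its complement is therefore contained in the union of the divisors $D_\alpha$ with $D_\alpha\cdot\beta=0$ and a closed set of codimension at least two. By Kleiman transversality \cite{Kl}, a general translate of a curve of class $\beta$ misses the second set and meets each of these divisors properly, hence not at all. So it lies in $V$.

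Let $A=B^-U\subset G$ be the big cell. Identify it with an open subset of an affine space, with the identity at the origin, and let $\phi\colon A\times M\to M$ be the action. We have shown that the open set $\phi^{-1}(M_V)$ meets the fiber of $A\times M\to M$ over each closed point. Its image in $M$ is open, so it meets every fiber, and thus contains the generic point of every fiber. Hence $\phi_t(M^\an)\subset M_V^\an$ for all $t>0$, while $\phi_0$ is the identity. By $(*)$, the inclusion $M_V^\an\subset M^\an$ is a homotopy equivalence.

\emph{Step 2: retracting $V$ onto $X_I$.} Choose a cocharacter $\mu$ of $\mathbb T$ that pairs to zero with the roots in $I$ and negatively with the other simple roots. It is central in $L$, and it has positive weights on the unipotent radical of $Q$. So conjugation by $\mu(s)$ extends to a family of endomorphisms of $Q$ indexed by $s\in\A^1$, which at $s=0$ is the projection to $L$. These endomorphisms preserve $Q\cap P$, because this subgroup is closed and contains $\mathbb T$. They descend to a morphism
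\[
\psi\colon\A^1\times V\to V
\]
such that $\psi(1,-)$ is the identity and $\psi(0,-)$ is a retraction onto $X_I$. For $X=\P^r$ it is $(s,[y_0:\dots:y_r])\mapsto[y_0:y_1:sy_2:\dots:sy_r]$, for a suitable choice of cocharacter, up to the exponents of $s$.

The homology class in $X$ of $\psi(s,-)\circ f$ does not depend on $s$, and nonconstant maps from smooth curves are stable. Composition with $\psi$ therefore defines a morphism $\A^1\times M_V\to M_V$. It is the identity at $s=1$ and a retraction onto $M_I$ at $s=0$. By Lemma \ref{lem:gauss}, $M_I^\an\subset M_V^\an$ is a homotopy equivalence.

The last assertion now follows from Theorem \ref{thm:criterion} and Proposition \ref{prop:orbits}(1).
\end{proof}

We recall a classical fact.

\begin{lem}\label{lem:hurwitz}
If $\M_{g,n}(\P^1,d)$ is nonempty, it is smooth and connected of dimension $2g+2d-2+n$.
\end{lem}

\begin{proof}
It suffices to treat $n=0$. The normal sheaf of a cover is torsion of length $2g+2d-2$, so deformations are unobstructed and have the stated dimension. By the Riemann existence theorem, covers with fewer than $2g+2d-2$ branch points form a locus of smaller dimension. Its complement is the space of simply branched covers, which is connected by the theorem of Clebsch and Hurwitz; see \cite[Chapter XXI]{ACG}.
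\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Here $I$ has one element, so $X_I\cong\P^1$. By Proposition \ref{prop:levi}, $M_I$ is nonempty and $M^\infty\simeq M_I^\an$. The stack $\M_{g,n}(\P^1,d)$ is smooth and connected, and resolving its closure in the Kontsevich space gives a normal crossings compactification. So $M_I^\an$ is contractible by Theorem \ref{thm:skeleton}.
\end{proof}

For other classes we obtain a result under a positivity hypothesis.

\begin{cor}
Suppose $g\geq1$ and $\sum_{\gamma\in I}d_\gamma\langle\alpha,\gamma^\vee\rangle>2g-2$ for every $\alpha\in I$. Then every connected component of the link at infinity of $\M_{g,n}(X,\beta)$ is contractible.
\end{cor}

\begin{proof}
The tangent bundle of $X_I$ is filtered by line bundles indexed by the positive roots $\alpha$ of $L$. They have degrees $\sum d_\gamma\langle\alpha,\gamma^\vee\rangle>2g-2$ on $\beta$. Hence $H^1(C,f^*T_{X_I})=0$ for every $f$, and $\M_{g,n}(X_I,\beta)$ is smooth. Apply Proposition \ref{prop:levi}, and Theorem \ref{thm:skeleton} to each component.
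\end{proof}

\begin{exmp}\label{ex:quadric}
Let $X=\P^1\times\P^1$, $\beta=(4,6)$, $n=0$ and $g\geq16$. Curves of bidegree $(4,6)$ have arithmetic genus $15$. So every map is a double cover of an integral curve of bidegree $(2,3)$, and has exactly one nontrivial automorphism. The non-identity part of the inertia stack is then finite and bijective over the moduli stack. It follows that the genus of the quotient by this automorphism is locally constant on $M$. The values $0$ and $2$ both occur, so $M^\infty\simeq M^\an$ is disconnected.
\end{exmp}

\section{Cohomology in weight two}\label{sec:hurwitz}

We first reduce the calculation of weight two to the Hurwitz stack. The rest of the section constructs classes on that stack.

\begin{proof}[Proof of Theorem \ref{thm:C}]
A stack and its coarse space have the same rational cohomology. The vanishing of $W_1$ follows from Proposition \ref{prop:orbits}(1) and Lemma \ref{lem:weights}.

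Now let $2g-2+n>0$. The closed locus of maps whose image is a Schubert line is $\M_{g,n}(\P^1,d)$ if $\beta=d[\ell]$, and is empty otherwise. Its complement has $W_3H_c^*=0$, by Proposition \ref{prop:orbits}(2) and Lemma \ref{lem:weights}. So we may assume $X=\P^1$.

The map $\M_{g,n}(\P^1,d)\to\cH_{g,n,d}$ is a torsor under the connected group $\mathrm{PGL}_2$. The only nonzero compactly supported cohomology groups of $\mathrm{PGL}_2$ are $H^3_c=\Q(-1)$ and $H^6_c=\Q(-3)$. The Leray spectral sequence gives an exact sequence
\[
H_c^{k-7}(\cH_{g,n,d})(-3)\to H_c^{k-3}(\cH_{g,n,d})(-1)\to H^k_c(\M_{g,n}(\P^1,d))\to H_c^{k-6}(\cH_{g,n,d})(-3).
\]
The outer terms have weights at least six, and the theorem follows.
\end{proof}

\subsection{Essential forms}
For a stack $\cY$ of dimension $m$, put $\Top(\cY)=W_0H^m_c(\cY;\C)$. If $\cY$ is smooth and connected, this group is dual to $\Gr^W_{2m}H^m(\cY;\C)$. A holomorphic $m$-form on $\cY$ is closed, and we call it \emph{essential} if its class does not lie in $W_{2m-1}$. No growth condition at infinity is imposed. For example, $\bigwedge_i d\log q_i$ is essential on the torus with coordinates $q_i$. We use the following standard consequences of mixed Hodge theory \cite{Del}.

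\begin{enumerate}[(a)]
\item $W_0H^j_c(\cY)=0$ for $j>\dim\cY$.
\item Pullback along a dominant morphism of smooth connected stacks of the same dimension $m$ is injective on $\Gr^W_{2m}H^m$. For an open immersion, this follows from (a) applied to the complement, and duality. In general, shrink until the map of coarse spaces is finite \'etale, and use the trace.
\item A proper surjective morphism that is a Grassmann bundle over each stratum of some stratification induces an isomorphism on $W_0H^*_c$. This holds on each stratum by Leray--Hirsch, and then globally by the five lemma.
\item Let $\cY$ be the complement of a normal crossings divisor in a smooth stack. Let $\cS$ be a finite \'etale cover of a locally closed stratum of codimension $c$, on which the branches are ordered. The residue map $H^m(\cY)\to H^{m-c}(\cS)$ sends $W_j$ into $W_{j-2c}$. On holomorphic top forms with logarithmic poles near the stratum, it is given by the Poincar\'e residue.
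\end{enumerate}

Let $\cB^+$ be a smooth connected stack of dimension $k$, carrying a family of irreducible, at worst nodal curves of arithmetic genus $g\geq1$. Assume that the smoothing parameters of the nodes of each fiber are part of a local coordinate system. Let $\cB\subset\cB^+$ be the locus of smooth fibers, and $\pi\colon\cC\to\cB$ the family over it. Write $\cC^j$ for its fiber powers, and $\cB_n\subset\cC^n$ for the locus of distinct points.

A fiber with $g$ nodes is obtained from $\P^1$ by gluing $g$ pairs of points $(a_i,b_i)$. The stack of such fibers, with these $2g$ points labelled, is smooth of dimension $k-g$ if it is nonempty. On it we have the cross-ratios
\begin{equation}\label{eq:cross}
q_{ij}=\frac{(a_j-a_i)(b_j-b_i)}{(a_j-b_i)(b_j-a_i)},\qquad i<j.
\end{equation}

\begin{defn}
The family over $\cB$ is \emph{maximally degenerate} if it arises in this way, and some connected component $\cS$ of the stack of labelled $g$-nodal fibers carries $k-g$ algebraically independent cross-ratios $q_{ij}$.
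\end{defn}

\begin{prop}\label{prop:form}
Suppose the family over $\cB$ is maximally degenerate. Let $0\leq s\leq g$ and $p\geq0$, and put $c=2k+s+p$. If $n\geq c(g-1)+4g^2+5g$, then
\[
\cY=\cB_n\times_\cB\cC^s\times_\cB\cC^p
\]
has an essential form that is invariant under $S_s$ and transforms by the sign character under $S_p$.
\end{prop}

\begin{proof}
\emph{Step 1: grouping the points.} Put $n'=n-c(g-1)-2g$, so that $n'\geq g(4g+3)$. Let $w$ be the largest integer with $gw\leq n'$ and $w+2+c\equiv0\pmod 4$. Then $w\geq4g$, and so $gw\leq n'<g(w+4)\leq(g+1)w$. We can therefore divide the points $z_1,\dots,z_n$ of $\cB_n$, in order, into $w+2$ \emph{blocks} of size $g$ or $g+1$, followed by $c(g-1)$ \emph{spare} points, with the first two blocks of size $g$. Let $N=(w+2+c)/4$.

\emph{Step 2: the form.} Let $\E=\pi_*\omega_\pi$ be the Hodge bundle and $\lambda=\det\E$. The cotangent bundle of $\mathcal A_g$ is $\Sym^2\E$, so the period map gives a map $\kappa\colon\Sym^2\E\to\Omega^1_\cB$. The theta series of the lattice $E_8$ is a Siegel modular form of weight four for $\mathrm{Sp}_{2g}(\mathbb Z)$ \cite{Fre}, and gives a section $\Theta$ of $\lambda^4$. On $\cY$, the bundle $\E'=\pi_*\omega_\pi(z_1+z_2)$ is an extension of $\mathcal O$ by $\E$, so $\det\E'=\lambda$. Set
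\[
\F=\textstyle\bigwedge^k\Sym^2\E\otimes\bigwedge^s\E\otimes\Sym^p\E .
\]
This is a summand of $\E^{\otimes c}$, and $\E^\vee\otimes\lambda=\bigwedge^{g-1}\E$. Hence there is an inclusion $\F^\vee\otimes\lambda^c\subset\E^{\otimes c(g-1)}$ induced by an inclusion of $\mathrm{GL}_g$-representations.

We have $K_\cY=K_\cB\otimes\bigotimes_z\mathbb L_z$, where $z$ runs over all $n+s+p$ points and $\mathbb L_z$ is the cotangent line at $z$. Evaluating differentials at the points gives three kinds of maps:
\begin{itemize}
\item $\F\to K_\cB\otimes\bigotimes\mathbb L_z$ over the last $s+p$ points, using $\bigwedge^k\kappa$ and the inclusion $\bigwedge^s\E\otimes\Sym^p\E\subset\E^{\otimes(s+p)}$;
\item $\F^\vee\otimes\lambda^c\to\bigotimes\mathbb L_z$ over the spare points;
\item $\lambda\to\bigotimes\mathbb L_z$ over each block, using $\lambda=\bigwedge^g\E$ or $\lambda=\bigwedge^{g+1}\E'$ according to the size of the block.
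\end{itemize}
The third map is regular because the points of a block of size $g+1$ are distinct from $z_1$ and $z_2$. The tensor product of all these maps is a map $\F\otimes\F^\vee\otimes\lambda^{4N}\to K_\cY$. Let $\Omega$ be the image of $\mathrm{id}_\F\otimes\Theta^N$. Since one-forms anticommute, alternating tensors give invariant forms and symmetric tensors give forms that transform by the sign. So $\Omega$ has the required symmetry.

\emph{Step 3: expansion near $\cS$.} Near $\cS$, take the vanishing cycles as $A$-cycles. Let $\omega_1,\dots,\omega_g$ be the differentials with $A$-periods $2\pi\sqrt{-1}\,\delta_{ij}$, and put $q_{ij}=\exp\int_{B_j}\omega_i$. The classical degeneration formulas \cite[Chapter III]{Fay} say the following. The $\omega_i$ extend to a frame of the Hodge bundle, equal to $d\log\frac{z-a_i}{z-b_i}$ on $\cS$. The function $q_{ii}$ is a unit times the smoothing parameter of the $i$th node. For $i<j$, the function $q_{ij}$ extends to a unit that restricts to \eqref{eq:cross} on $\cS$.

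After scaling $\kappa$ by a constant we have $\kappa(\omega_i\omega_j)=d\log q_{ij}$. In this frame
\[
\Theta=\sum_{v_1,\dots,v_g\in E_8}\ \prod_iq_{ii}^{(v_i,v_i)/2}\prod_{i<j}q_{ij}^{(v_i,v_j)},
\]
which is holomorphic near $\cS$ and equal to $1$ on $\cS$.

Let $E$ be the $\C$-span of the $\omega_i$, and let $\{e_\nu\}$ be the monomial basis of $\bigwedge^k\Sym^2E$. Expanding $\mathrm{id}_\F$ gives
\begin{equation}\label{eq:omega}
\Omega=\Theta^N\cdot\prod_{\text{blocks}}\det\ \cdot\ \sum_\nu\big(\textstyle\bigwedge^k\kappa\big)(e_\nu)\otimes\theta_\nu .
\end{equation}
Here each determinant is that of $\omega_1,\dots,\omega_g$, or of $\omega_1,\dots,\omega_g,\eta$, evaluated at the points of the block, where $\eta$ has residues $1$ and $-1$ at $z_1$ and $z_2$. The $\theta_\nu\in E^{\otimes(c(g-1)+s+p)}$ are constant tensors, evaluated at the points outside the blocks. They are linearly independent: $\theta_\nu$ is the image under an injective linear map of $e_\nu^\vee\otimes\mathrm{id}$, where $\mathrm{id}$ is the identity of the nonzero space $\bigwedge^sE\otimes\Sym^pE$.

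\emph{Step 4: residues.} Restrict $\Omega$ to the open set where all $n+s+p$ points are distinct. Enlarge this set by allowing distinct smooth points on any fiber over $\cB^+$. By \eqref{eq:omega}, the form $\Omega$ has logarithmic poles near the stratum over $\cS$. Take its residue there.

That stratum is a tower over $\cS$. Each step adds one point, and is the complement of disjoint sections in a $\P^1$-bundle, namely the $a_i$, the $b_i$ and the earlier points. We take residues along one such section at each step, starting from the last point. The residues at $a_1,\dots,a_g$ form the basis of $E^\vee$ dual to the $\omega_i$. So, at the points outside the blocks, a linear combination of iterated residues sends any chosen $\theta_\nu$ to $1$ and the others to $0$. On a block we take residues at $a_1,\dots,a_g$, or at $a_1,\dots,a_g,z_1$. This sends the determinant to $\pm1$, because the $\omega_i$ are regular at $z_1$.

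Let $J$ index $k-g$ algebraically independent cross-ratios on $\cS$, and choose
\[
e_\nu=\omega_1^2\wedge\dots\wedge\omega_g^2\wedge\bigwedge_{(i,j)\in J}\omega_i\omega_j .
\]
With $m=\dim\cY$, we have constructed a linear map $H^m(\cY;\C)\to H^{k-g}(\cS;\C)$ that sends $[\Omega]$ to a nonzero multiple of the class of $\bigwedge_Jd\log q_{ij}$. By (d), it sends $W_{2m-1}$ into $W_{2(k-g)-1}$. The form $\bigwedge_Jd\log q_{ij}$ is essential, by (b) applied to the dominant map $\cS\to\mathbb G_m^J$. Therefore $\Omega$ is essential.
\end{proof}

\begin{exmp}\label{ex:K3}
Let $X\subset\P^3$ be a very general quartic surface, so that $\operatorname{Pic}X$ is generated by the hyperplane class $h$. Every map of genus three and class $h$ is an isomorphism onto a smooth plane section. Thus $\M_{3,n}(X,h)=\cB_n$, where $\cB\subset|h|$ is the locus of smooth sections. All plane sections are integral, and some have three nodes \cite{Chen}. Three nodes of an integral quartic cannot be collinear, so the nodes are smoothed independently in $|h|$. The family is therefore maximally degenerate, with $k=g=3$. By Proposition \ref{prop:form}, the dual complex of $\M_{3,n}(X,h)$ is not contractible for $n\geq63$.
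\end{exmp}

\subsection{Two maximally degenerate families}

\begin{lem}\label{lem:Mg}
For $g\geq2$, the map $(q_{ij})\colon\M_{0,2g}\to\mathbb G_m^{\binom g2}$ has finite fibers. The universal curves over $\M_g$, for $g\geq 2$, and over $\M_{1,1}$ are maximally degenerate.
\end{lem}

\begin{proof}
Normalize $(a_1,b_1,a_2)=(0,\infty,1)$. Then $a_j=q_{1j}b_j$ for $j\geq 2$, which determines $b_2$. For $j\geq3$ we have
\[
(q_{1j}b_j-a_2)(b_j-b_2)=q_{2j}(q_{1j}b_j-b_2)(b_j-a_2).
\]
This is a quadratic equation for $b_j$, with leading coefficient $q_{1j}(1-q_{2j})\neq0$. This proves the first claim. For the second, let $\cB^+$ be the locus of irreducible curves in $\Mbar_g$ or $\Mbar_{1,1}$. Then $\cS$ is $\M_{0,2g}$ or a point, respectively.
\end{proof}

\begin{lem}\label{lem:gonal}
If $d\geq2$ and $g\geq2d-2$, then the universal curve over $\cH_{g,0,d}$ is maximally degenerate.
\end{lem}

\begin{proof}
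Let $\cB^+$ parameterize irreducible stable curves of genus $g$ with a degree $d$ map to $\P^1$, up to $\mathrm{PGL}_2$, that is unramified on both branches of each node. The deformation space of a cover of $\P^1$ is the product of the deformation spaces of its germs at the points where it is not \'etale. These spaces are smooth, and at a node the universal deformation is $y^2=(x-u)^2-t$. So $\cB^+$ is smooth and the nodes are smoothed independently. It contains $\cH_{g,0,d}$ as a dense open substack, and hence is connected. By Lemma \ref{lem:Mg}, it suffices to find one labelled $g$-nodal cover that is isolated in its fiber over $\M_{0,2g}$.

Let $f\colon\P^1\to\P^1$ be simply branched of degree $d$. Its monodromy group is $S_d$, so the curve $\Gamma$ of ordered pairs of distinct points in an unramified fiber of $f$ is irreducible. Let $R$ be the variety of basepoint-free pencils of degree $d$ on $\P^1$, which has dimension $2d-2$. If $f'\in R$ satisfies $f'(a)=f'(b)$ for infinitely many $(a,b)\in\Gamma$, then $f'$ factors through $f$, and so defines the same pencil.

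It follows that, for any closed $Z\subset R$ and general $(a,b)\in\Gamma$, the closed condition $f'(a)=f'(b)$ does not hold identically on any positive-dimensional component of $Z$. After we impose this condition for $g\geq 2d-2$ successive general pairs $(a_i,b_i)\in\Gamma$, only finitely many pencils remain. Glue these pairs. Then $f$ descends to the required nodal cover.
\end{proof}

\subsection{Non-vanishing}
For $n\geq1$, let $\cP_n\to\M_{g,n}$ be the universal Picard variety. It has dimension $4g-3+n$, and we identify its components of different degrees by twisting by the first marked point. Let $\cG_e\to\M_{g,n}$ be the proper morphism parameterizing all pencils of degree $e$ \cite[Chapter XXI]{ACG}. Products with powers of the universal curve $\cC$ are taken over the moduli space of curves.

The open locus of basepoint-free pencils in $\cG_e$ is $\cH_{g,n,e}$. Pencils with a base divisor of degree $i$ are parameterized by $\cH_{g,n,e-i}\times\Sym^i\cC$. By Lemma \ref{lem:hurwitz}, they form a locus of dimension at most
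\begin{equation}\label{eq:dim}
2g+2e-5+n-i.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:D}]
By Theorem \ref{thm:C}, it suffices to show that $\Top(\cH_{g,n,d})\neq0$.

\emph{Case 1: $2d\leq g+2$.} Apply Proposition \ref{prop:form} to the family of Lemma \ref{lem:gonal}, with $s=p=0$. Here $k\leq3g-3$, so the bound on $n$ is satisfied.

For the other cases we first show that
\begin{equation}\label{eq:pic}
\Top(\cP_{n'}\times\cC^p)^{\sgn}\neq0\qquad\text{for } n'\geq n-g\text{ and }0\leq p\leq d,
\end{equation}
where the superscript denotes the sign component for $S_p$. The Abel--Jacobi map $\Sym^g\cC\to\cP_{n'}$ is as in (c). So the group in \eqref{eq:pic} is the $S_g$-invariant part of $\Top(\M_{g,n'}\times\cC^g\times\cC^p)^\sgn$. Apply Proposition \ref{prop:form} to the family of Lemma \ref{lem:Mg}, with $s=g$. When $g=1$, use $n'-1$ points and restrict to the open subset $\M_{1,n'}\subset\cB_{n'-1}$ by (b). Since $k\leq3g-2$, we have $c\leq7g-4+d$, and the hypothesis of the proposition holds because
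\[
c(g-1)+4g^2+5g\leq 11g^2-6g+4+d(g-1)\leq n-g-1 .
\]
This proves \eqref{eq:pic}.

\emph{Case 2: $g+2<2d\leq2g+2$.} Put $j=2g+2-2d$, so that $0\leq j<g$. Consider the morphism
\[
\cH_{g,n,d}\to\cP_{n-j}
\]
that forgets the last $j$ marked points and sends a pencil with line bundle $\mathcal L$ to $\mathcal L(z_{n-j+1}+\dots+z_n)$. Both stacks are smooth and connected of dimension $m$. We claim that the morphism is dominant.

For every curve $C$, the Brill--Noether existence theorem gives $\dim W^1_d(C)\geq2d-2-g=g-j$ \cite[Chapter V]{ACGH}. Adding $C$ to a proper irreducible closed subset of a Picard variety raises its dimension, because $C$ generates the Jacobian. Hence $W^1_d(C)\times C^j\to\operatorname{Pic}^{d+j}(C)$ is surjective. So $\cG_d\times\cC^j$, formed over $\M_{g,n-j}$, surjects onto $\cP_{n-j}$. By \eqref{eq:dim}, the complement of $\cH_{g,n,d}$ in $\cG_d\times\cC^j$ has dimension less than $m$. This proves the claim. Conclude by (b) and \eqref{eq:pic} with $p=0$.

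\emph{Case 3: $d>g+1$.} Put $p=d-g-1$. Let $\cZ_i=\cG_{d-i}\times\cC^i$, and let $\pi_i\colon\cZ_i\to\cG_d$ be the finite morphism that adds the $i$ points to the base divisor. Let $\iota\colon\cH_{g,n,d}\to\cG_d$ be the inclusion. Adding a single point to the base divisor gives $i+1$ maps $\cZ_{i+1}\to\cZ_i$. The alternating sums of pullbacks along these maps define a complex
\[
0\to\iota_!\Q\to\Q\to\pi_{1*}\Q\to(\pi_{2*}\Q)^\sgn\to(\pi_{3*}\Q)^\sgn\to\cdots .
\]
At a pencil with basepoints, its stalk is the augmented cochain complex of the simplex whose vertices are the distinct basepoints. So the complex is exact. Its maps are of geometric origin, so the associated spectral sequence is one of mixed Hodge structures \cite{Sai}. In weight zero it reads
\[
E_1^{i,q}=W_0H^q_c(\cZ_i;\C)^\sgn\ \Longrightarrow\ W_0H_c^{i+q}(\cH_{g,n,d};\C).
\]
By \eqref{eq:dim} we have $\dim\cZ_i\leq m-i$. So (a) shows that $E_1^{i,q}=0$ for $i+q>m$.

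For $i\leq p$, every line bundle of degree $d-i\geq g+1$ has at least two independent sections. Hence $\cG_{d-i}\to\cP_n$ is as in (c), and
\[
E_1^{i,q}=W_0H^q_c(\cP_n\times\cC^i;\C)^\sgn,\qquad\dim(\cP_n\times\cC^i)=m-2p+i.
\]
By (a), this group vanishes for $i+q>m-2(p-i)$.

Now consider $E_1^{p,m-p}=\Top(\cP_n\times\cC^p)^\sgn$, which is nonzero by \eqref{eq:pic}. Differentials out of this position land in total degree $m+1$, where all terms vanish. Differentials into it start from positions with $i<p$ and total degree $m-1>m-2(p-i)$, where the terms also vanish. So this group survives to $E_\infty$, and $\Top(\cH_{g,n,d})\neq0$.
\end{proof}

\begin{thebibliography}{ACGH}

\bibitem[ACP]{ACP} D. Abramovich, L. Caporaso and S. Payne, \emph{The tropicalization of the moduli space of curves}, Ann. Sci. \'Ec. Norm. Sup\'er. 48 (2015).

\bibitem[ACG]{ACG} E. Arbarello, M. Cornalba and P. Griffiths, \emph{Geometry of algebraic curves, II}, Springer, 2011.

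\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. Griffiths and J. Harris, \emph{Geometry of algebraic curves, I}, Springer, 1985.

\bibitem[Ban]{Ban} O. Banerjee, \emph{Filtration of cohomology via symmetric semisimplicial spaces}, arXiv:1909.00458.

\bibitem[BC]{BC} L. Battistella and F. Carocci, \emph{A smooth compactification of the space of genus two curves in projective space: via logarithmic geometry and Gorenstein curves}, Geom. Topol. 27 (2023).

\bibitem[Ber]{Ber} V. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Amer. Math. Soc., 1990.

\bibitem[BCK]{BCK} M. Brandt, M. Chan and S. Kannan, \emph{On the weight zero compactly supported cohomology of $\mathcal H_{g,n}$}, arXiv:2307.01819.

\bibitem[CGP]{CGP} M. Chan, S. Galatius and S. Payne, \emph{Tropical curves, graph complexes, and top weight cohomology of $\M_g$}, J. Amer. Math. Soc. 34 (2021).

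\bibitem[Che]{Chen} X. Chen, \emph{Rational curves on K3 surfaces}, J. Algebraic Geom. 8 (1999).

\bibitem[Del]{Del} P. Deligne, \emph{Th\'eorie de Hodge II, III}, Publ. Math. IH\'ES 40 (1971) and 44 (1974).

\bibitem[FW]{FW} B. Farb and J. Wolfson, \emph{Topology and arithmetic of resultants, I}, New York J. Math. 22 (2016).

\bibitem[Fay]{Fay} J. Fay, \emph{Theta functions on Riemann surfaces}, Lecture Notes in Math. 352, Springer, 1973.

\bibitem[Fre]{Fre} E. Freitag, \emph{Siegelsche Modulfunktionen}, Springer, 1983.

\bibitem[KS1]{KS} S. Kannan and T. D. Song, \emph{The dual complex of $\M_{1,n}(\P^r,d)$ via the geometry of the Vakil--Zinger moduli space}, arXiv:2411.03518.

\bibitem[KS2]{KS2} S. Kannan and T. D. Song, \emph{Virtual Hodge numbers of $\M_{g,n}(\P^r,d)$: stability and calculations}, preprint.

\bibitem[KP]{KP} B. Kim and R. Pandharipande, \emph{The connectedness of the moduli space of maps to homogeneous spaces}, in Symplectic geometry and mirror symmetry, World Scientific, 2001.

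\bibitem[Kle]{Kl} S. Kleiman, \emph{The transversality of a general translate}, Compositio Math. 28 (1974).

\bibitem[Kol]{Kol} J. Koll\'ar, \emph{Lectures on resolution of singularities}, Princeton Univ. Press, 2007.

\bibitem[Pay]{Pay} S. Payne, \emph{Boundary complexes and weight filtrations}, Michigan Math. J. 62 (2013).

\bibitem[Ros]{Ros} M. Rosenlicht, \emph{A remark on quotient spaces}, An. Acad. Brasil. Ci. 35 (1963).

\bibitem[Sai]{Sai} M. Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. 26 (1990).

\bibitem[Sim]{Sim} C. Simpson, \emph{The dual boundary complex of the $SL_2$ character variety of a punctured sphere}, arXiv:1504.05395.

\bibitem[Son]{Song} T. D. Song, \emph{Topology of the Vakil--Zinger moduli space}, arXiv:2602.16103.

\bibitem[Su]{Su} T. Su, \emph{Cell decomposition and dual boundary complexes of character varieties}, arXiv:2307.16657.

\bibitem[Thu]{Thu} A. Thuillier, \emph{G\'eom\'etrie toro\"{\i}dale et g\'eom\'etrie analytique non archim\'edienne}, Manuscripta Math. 123 (2007).

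\bibitem[Vak]{Vak} R. Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. 164 (2006).

\end{thebibliography}

\end{document}
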